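\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\curl}{curl}

\title{On weak-strong uniqueness for the binormal curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the weak-strong uniqueness and stability theorems of Jerrard and Smets for the
binormal curvature flow of curves in $\R^3$. A smooth solution is transported by the curl of its extended
tangent field, and a one-line identity then reduces their key inequality to
$\partial_t\partial_s\gamma=\partial_s\partial_t\gamma$. We also shorten the proof of their global existence
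theorem.
\end{abstract}

\section{Introduction}

A family of closed curves $\gamma_t=\gamma(t,\cdot)$ of length $\ell$ in $\R^3$ moves by binormal curvature
when
\begin{equation}\label{eq:bf}
\partial_t\gamma=\gamma'\times\gamma'',\qquad |\gamma'|=1\qquad\text{on } I\times\T^1.
\end{equation}
Here $I$ is an interval containing $0$, $\T^1=\R/\ell\Z$, and primes on $\gamma$ are derivatives with respect
to $s\in\T^1$.

\medskip

Da Rios \cite{DaR} derived \eqref{eq:bf} formally as the law of motion of a thin vortex filament. Filaments
may collide, reconnect and form corners, and this led Jerrard and Smets \cite{JS} to a notion of weak solution
which needs no parametrization. They proved that weak solutions exist for all time, and that a smooth embedded
solution is unique and stable among them. Our purpose is to prove these results more simply. The
definitions and the three theorems below are theirs.

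We write $\partial_vY=(v\cdot\nabla)Y$, so that the expression $D(\curl Y):\xi\otimes\xi$ of \cite{JS} reads
$\xi\cdot\partial_\xi\curl Y$. The weak formulation is modelled on an identity of Jerrard.

\begin{lem}[\cite{Je}]\label{lem:weakform}
For every smooth solution $\gamma$ of \eqref{eq:bf} and every $Y\in\mathcal D(\R^3,\R^3)$,
$$
\frac{d}{dt}\int_{\T^1}Y(\gamma)\cdot\gamma'\,ds=-\int_{\T^1}\gamma'\cdot(\partial_{\gamma'}\curl Y)(\gamma)\,ds.
$$
\end{lem}

\noindent{\bf Integral currents.} A closed Lipschitz curve $c$ acts on vector fields by
$T_c(Y)=\int Y(c)\cdot c'$. Let $\mathcal T$ be the set of finite or countable sums $\sum_jT_{c_j}$, where the
$c_j$ are simple closed Lipschitz curves of finite total length. The mass of $T\in\mathcal T$ is
$\|T\|=\sup\{T(Y):\|Y\|_\infty\le1\}$. Every $T\in\mathcal T$ is without boundary, that is, it vanishes on
gradients.

\smallskip

\noindent{\bf Oriented varifolds.} A finite non-negative Radon measure $V$ on $\R^3\times S^2$ has mass
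$\|V\|=V(\R^3\times S^2)$ and first moment $T_V(Y)=\int Y(x)\cdot\xi\,dV(x,\xi)$. Let $\mathcal V$ be the set
of those $V$ for which $T_V\in\mathcal T$. If $c$ is parametrized by arc-length, we denote by $V_c$ the image
of $ds$ under $(c,c')$. Its first moment is $T_c$ and its mass is the length of $c$.

\begin{defi}\label{def:gen}
A generalized binormal curvature flow on $I$ is a family $(V_t)_{t\in I}$ in $\mathcal V$ such that
$t\mapsto V_t(O)$ is measurable for each Borel set $O$, and such that for each $Y\in\mathcal D(\R^3,\R^3)$ the
function $t\mapsto T_{V_t}(Y)$ is Lipschitz, with
\begin{equation}\label{eq:weak}
\frac{d}{dt}T_{V_t}(Y)=-\int\xi\cdot\partial_\xi\curl Y\,dV_t\qquad\text{for almost every }t\in I.
\end{equation}
\end{defi}

\begin{defi}\label{def:weak}
A family $(T_t)_{t\in I}$ in $\mathcal T$ is a weak binormal curvature flow with initial datum $T_0$ if some
generalized binormal curvature flow $(V_t)_{t\in I}$ satisfies $T_{V_t}=T_t$ and $\|V_t\|\le\|T_0\|$ for all
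$t\in I$.
\end{defi}

Such a family is automatically continuous with values in $\mathcal D'(\R^3,\R^3)$.

\begin{thm}[Global existence]\label{thm:existence}
Every $T_0\in\mathcal T$ is the initial datum of a weak binormal curvature flow on $\R$.
\end{thm}

The central result of \cite{JS} is the following.

\begin{thm}[Weak-strong uniqueness]\label{thm:unique}
Let $\gamma$ be a smooth solution of \eqref{eq:bf} such that $\gamma_t$ is injective for each $t\in I$. Then
$(T_{\gamma_t})_{t\in I}$ is a weak binormal curvature flow on $I$, and it is the only one with initial datum
$T_{\gamma_0}$.
\end{thm}

It has a quantitative form. Let $\gamma$ be as in Theorem \ref{thm:unique}, let $J\subset I$ be a compact
interval containing $0$, and let $d=d(x,t)$ be the distance from $x$ to $\gamma_t$. Let $r_s(t)$ be the largest
number such that each $x$ with $d(x,t)<r_s(t)$ has a single nearest point $P_t(x)=\gamma(t,\zeta(x,t))$ on
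$\gamma_t$. Put
$$
r=\frac12\inf_{t\in J}\min\big(\|\gamma_t''\|_\infty^{-1},\,r_s(t)\big)>0,\qquad
\Sigma=\|\gamma'''\|_{L^\infty(J\times\T^1)},
$$
and extend the tangent vector to $\R^3\times J$ by
\begin{equation}\label{eq:X}
X_{\gamma,r}(x,t)=f(d^2)\,\gamma'(t,\zeta(x,t)),\qquad f(d^2)=\big(1-d^2/r^2\big)_+^3,
\end{equation}
the value being $0$ wherever $d\ge r$.

\begin{thm}[Control of instability]\label{thm:stability}
Let $(T_t)_{t\in J}$ be a weak binormal curvature flow with arbitrary initial datum $T_0\in\mathcal T$, let
$(V_t)_{t\in J}$ be any family associated to it as in Definition \ref{def:weak}, and set
$$
G(t)=\|T_0\|-\int X_{\gamma,r}\cdot\xi\,dV_t,\qquad F(t)=\int(1-X_{\gamma,r}\cdot\xi)\,dV_t.
$$
Then $0\le F\le G$, the function $G$ is Lipschitz, and
$$
\Big|\frac{d}{dt}G(t)\Big|\le KF(t)\le KG(t)\qquad\text{for almost every }t\in J,
$$
where $K=C(r^{-2}+\Sigma)$ and $C$ is an absolute constant.
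\end{thm}

The difficulty in Theorems \ref{thm:unique} and \ref{thm:stability} lies in a pointwise inequality for
$X_{\gamma,r}$, Proposition \ref{prop:core} below. Jerrard and Smets prove it in six steps, by computing the
second derivatives of $\zeta$, $d^2$ and $X_{\gamma,r}$ in coordinates and finding cancellations among the
resulting terms. Their companion paper \cite{JS2} proceeds in the same way. The inequality was later used by
Jerrard and Seis \cite{JeSe} for Euler flows, and by Eiter, Lasarzik and \'Sliwi\'nski \cite{ELS} for
energy-variational solutions; we know of no other proof of it. We replace the computation by an identity which
holds for every vector field.

\begin{lem}\label{lem:identity}
Let $X(x,t)$ be a vector field of class $\mathcal C^2$, and set $W=\curl X$ and $D_t=\partial_t+\partial_W$.
For every $\xi\in\R^3$,
\begin{equation}\label{eq:identity}
\partial_tX\cdot\xi-\xi\cdot\partial_\xi W
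=\tfrac12D_t|X|^2+(\xi-X)\cdot(D_tX-\partial_\xi W)-\partial_\xi(X\cdot W).
\end{equation}
\end{lem}

For $X=X_{\gamma,r}$, a single differentiation shows that $X\cdot W=0$, and that $W=\partial_t\gamma$ on the
curve. These two facts make the right-hand side of \eqref{eq:identity} quadratically small in $(d,\xi-X)$,
which is the required inequality. No formula for the second derivatives of $X$ is needed.

\medskip

The field \eqref{eq:X}, the functionals $F$ and $G$, and the reduction to a pointwise inequality are taken from
\cite{JS}. Terms like those on the right-hand side of \eqref{eq:identity} are familiar from relative entropy
arguments for parabolic flows. The identities of Brenier and Duan \cite{BrDu1,BrDu2} for curve-shortening and
for the heat flow of loops contain the transport residual of a trial tangent field and a quadratic form in the
gradient of a trial velocity. The calibrations of Fischer, Hensel, Laux and Simon \cite{FHLS} for mean
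curvature flow are extended normals which are transported up to an error $O(d)$, and whose length is
transported up to an error $O(d^2)$. What we add is the observation that the expression arising in the
binormal flow is exactly of this transport type, provided the velocity is chosen to be $\curl X$.

For Theorem \ref{thm:existence} we keep the approximation by smooth curves of \cite{JS}, and the gain is more
modest. We pass to the limit in the time-integrated equation, which removes the need for the H\"older estimate
in the flat metric and for the Arzel\`a-Ascoli argument. The classical results used for that theorem are
stated in Section \ref{sect:3}. They play no role in Theorems \ref{thm:unique} and \ref{thm:stability}.

\medskip

The two lemmas are proved in Section \ref{sect:2}, Theorem \ref{thm:existence} in Section \ref{sect:3}, and
Theorems \ref{thm:stability} and \ref{thm:unique} in Section \ref{sect:4}. Section \ref{sect:5}, on which the
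theorems do not depend, interprets \eqref{eq:identity} and gives a numerical value for $K$.

\section{Proofs of Lemma \ref{lem:weakform} and Lemma \ref{lem:identity}}\label{sect:2}

Both proofs use the fact that the curl is the antisymmetric part of the derivative:
\begin{equation}\label{eq:curl}
w\cdot\partial_vY-v\cdot\partial_wY=\curl Y\cdot(v\times w).
\end{equation}

\noindent{\bf Proof of Lemma \ref{lem:weakform}.} We recall the argument of \cite{JS,JeSe}. Integrate by
parts, and use \eqref{eq:curl} and $\partial_t\gamma\times\gamma'=\gamma''$:
$$
\frac{d}{dt}\int Y(\gamma)\cdot\gamma'\,ds
=\int\big(\gamma'\cdot\partial_{\partial_t\gamma}Y-\partial_t\gamma\cdot\partial_{\gamma'}Y\big)\,ds
=\int(\curl Y)(\gamma)\cdot\gamma''\,ds.
$$
A second integration by parts gives the claim.\qed

\medskip

\noindent{\bf Proof of Lemma \ref{lem:identity}.} The right-hand side of \eqref{eq:identity} minus its
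left-hand side is $\xi\cdot\partial_WX-W\cdot\partial_\xi X$. By \eqref{eq:curl}, this equals
$W\cdot(W\times\xi)=0$.\qed

\section{Proof of Theorem \ref{thm:existence}}\label{sect:3}

We use three classical results.
\begin{enumerate}
\item[a)] {\it Decomposition} (\cite{Fed} 4.2.25; see \cite{BDP} for unbounded supports). The set
$\mathcal T$ is the class of integer rectifiable $1$-currents of finite mass without boundary. Each
$T\in\mathcal T$ is a sum of simple closed curves of total length exactly $\|T\|$.
\item[b)] {\it Closure} (\cite{Fed} 4.2.16, \cite{Sim} Theorem 27.3). If $T^n\in\mathcal T$ have bounded
masses and converge to $T$ in $\mathcal D'$, then $T\in\mathcal T$ and $\|T\|\le\liminf\|T^n\|$.
\item[c)] {\it Smooth solutions} (\cite{SSB}, \cite{RRS}). For each smooth $u_0:\T^1\to S^2$, the equation
$\partial_tu=u\times u''$ has a smooth solution $u:\R\times\T^1\to S^2$ with initial value $u_0$.
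\end{enumerate}
By c), each smooth closed curve $\gamma_0$ parametrized by arc-length generates a global smooth solution of
\eqref{eq:bf}: take $u_0=\gamma_0'$ and $\gamma_t=\gamma_0+\int_0^tu\times u'$.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:existence}.} Let $L=\|T_0\|$ and decompose $T_0$ as in a). By
mollification and general position, approximate the first $n$ curves by smooth closed immersions, with total
error at most $1/n$ in $W^{1,1}\cap L^\infty$. Parametrize these by arc-length and let them evolve by
\eqref{eq:bf}. Let $V^n_t$ be the sum of their varifolds and $T^n_t\in\mathcal T$ its first moment. Then
$T^n_0\to T_0$ in $\mathcal D'$, the masses $\|V^n_t\|$ do not depend on $t$ and tend to $L$, and Lemma
\ref{lem:weakform} gives
\begin{equation}\label{eq:integrated}
T^n_t(Y)=T^n_0(Y)-\int_0^t\!\!\int\xi\cdot\partial_\xi\curl Y\,dV^n_\sigma\,d\sigma .
\end{equation}

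Along a subsequence, $V^n_t\,dt$ converges weakly to a Radon measure $V$. Since
$V(\R^3\times S^2\times(a,b))\le L(b-a)$ whenever $a<b$, we have $V=V_t\,dt$ for a measurable family with
$\|V_t\|\le L$. As $V$ charges no time slice, the right-hand side of \eqref{eq:integrated} converges for
{\it every} $t$. Hence $T^n_t\to T_t$ in $\mathcal D'$ for every $t$, where
\begin{equation}\label{eq:limit}
T_t(Y):=T_0(Y)-\int_0^t\!\!\int\xi\cdot\partial_\xi\curl Y\,dV_\sigma\,d\sigma .
\end{equation}
By b), $T_t\in\mathcal T$ and $\|T_t\|\le L$.

Testing the convergence of $V^n_t\,dt$ with $h(t)Y(x)\cdot\xi$, for $h\in\mathcal D(\R)$, we find
$\int h\,T_{V_t}(Y)\,dt=\int h\,T_t(Y)\,dt$. Letting $Y$ range over a countable set which is dense for the
uniform norm, we get $T_{V_t}=T_t$ outside a null set of times. For $t$ in that set, decompose
$T_t=\sum_jT_{c_j}$ as in a) and replace $V_t$ by $\sum_jV_{c_j}$. Now $T_{V_t}=T_t$ and $\|V_t\|\le L$ for all
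$t$. Formula \eqref{eq:limit} is unaffected, and it yields both the Lipschitz property and \eqref{eq:weak}.\qed

\section{Proofs of Theorem \ref{thm:stability} and Theorem \ref{thm:unique}}\label{sect:4}

From now on $X=X_{\gamma,r}$ and $W=\curl X$. In expressions depending on $(x,t)$, the map $\gamma$ and its
partial derivatives are evaluated at $(t,\zeta(x,t))$, and $f$ and its derivatives at $d^2$. Where $d<2r$ we set
$$
y=x-\gamma,\qquad \lambda=(1-y\cdot\gamma'')^{-1},
$$
so that $|y|=d$ and $y\cdot\gamma'=0$. There $\zeta$ is continuous, by uniqueness of the nearest point. Since
$|y\cdot\gamma''|<1$, the implicit function theorem applied to $y\cdot\gamma'=0$ shows that it is smooth. Thus
$X$ is of class $\mathcal C^2$, with compact support in $\R^3\times J$. Differentiating $y\cdot\gamma'=0$ and
$d^2=|y|^2$ once, and using \eqref{eq:bf}, we obtain
\begin{equation}\label{eq:first}
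\nabla\zeta=\lambda\gamma',\qquad \partial_t\zeta=\lambda\,y\cdot(\gamma'\times\gamma'''),\qquad
\nabla d^2=2y,\qquad \partial_td^2=-2y\cdot\partial_t\gamma .
\end{equation}

\begin{prop}\label{prop:core}
There is an absolute constant $C$ such that, on $\R^3\times J$ and for all $\xi\in S^2$,
\begin{equation}\label{eq:core}
\big|\partial_tX\cdot\xi-\xi\cdot\partial_\xi W\big|\le C(r^{-2}+\Sigma)\,(1-X\cdot\xi).
\end{equation}
\end{prop}

\begin{proof}
Replacing $\gamma$ by $r^{-1}\gamma(r^2t,rs)$ multiplies both sides by $r^2$, so we may assume that $r=1$, and
then $|\gamma''|\le\frac12$. The left-hand side vanishes where $d\ge1$, so let $d<1$. With $\eta=\xi-X$, we
have
\begin{equation}\label{eq:coercive}
2(1-X\cdot\xi)=|\eta|^2+1-f^2\ge|\eta|^2+d^2 .
\end{equation}

{\bf Step 1: The identity.} By \eqref{eq:first},
\begin{equation}\label{eq:W}
W=2f'\,y\times\gamma'+\lambda f\,\gamma'\times\gamma'' .
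\end{equation}
Hence $X\cdot W=0$. Since $|X|=f$ and $D_td^2=2y\cdot(W-\partial_t\gamma)$, Lemma \ref{lem:identity} reads
\begin{equation}\label{eq:three}
\partial_tX\cdot\xi-\xi\cdot\partial_\xi W
=2ff'\,y\cdot(W-\partial_t\gamma)+\eta\cdot R-\eta\cdot\partial_\eta W,
\end{equation}
where $R:=D_tX-\partial_XW$.

\smallskip

{\bf Step 2: Vanishing on the curve.} By \eqref{eq:X}, \eqref{eq:W} and \eqref{eq:bf},
$$
X(\gamma(t,s),t)=\partial_s\gamma(t,s),\qquad W(\gamma(t,s),t)=\partial_t\gamma(t,s).
$$
Differentiate the first equality in $t$ and the second in $s$. This gives $D_tX=\partial_t\partial_s\gamma$ and
$\partial_XW=\partial_s\partial_t\gamma$ on the curve. Therefore both $W-\partial_t\gamma$ and $R$ vanish where
$d=0$.

\smallskip

{\bf Step 3: Away from the curve.} The field $X$ is a polynomial in $(y,\gamma')$. By \eqref{eq:first} and the
chain rule, $DX$ and $W$ are polynomials in $(y,\lambda,\gamma',\gamma'')$. Using also \eqref{eq:bf}, we see that
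$\partial_tX$ and $DW$, and hence $R$ and $W-\partial_t\gamma$, are polynomials in
$(y,\lambda,\gamma',\gamma'',\gamma''')$ with universal coefficients and of degree at most one in $\gamma'''$.
The first four variables are bounded by $2$. Moving from $x$ to $P_t(x)$ leaves $\gamma',\gamma'',\gamma'''$
unchanged and turns $(y,\lambda)$ into $(0,1)$, and we have $|y|=d$ and $|\lambda-1|\le d$. Since polynomials are
Lipschitz on bounded sets, Step 2 implies
$$
|W-\partial_t\gamma|+|R|\le C(1+\Sigma)\,d,\qquad\text{while}\qquad |DW|\le C(1+\Sigma).
$$
After increasing $C$, the right-hand side of \eqref{eq:three} is thus bounded in absolute value by
$C(1+\Sigma)(d^2+d|\eta|+|\eta|^2)$, and \eqref{eq:coercive} completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:stability}.} We have $F\ge0$ because $|X|\le1$, and
$G-F=\|T_0\|-\|V_t\|\ge0$. For $t_1<t_2$ in $J$, the equality
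$$
\Big[\int Y\cdot\xi\,dV_t\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int\big(\partial_tY\cdot\xi-\xi\cdot\partial_\xi\curl Y\big)\,dV_t\,dt
$$
follows from \eqref{eq:weak} and the product rule when $Y$ is a polynomial in $t$ with coefficients in
$\mathcal D(\R^3,\R^3)$. Such fields approximate $X$ uniformly, together with one derivative in $t$ or two in
$x$ (mollify in $x$ and take Bernstein polynomials in $t$). As the masses $\|V_t\|$ are bounded, the equality
holds for $Y=X$. Proposition \ref{prop:core} then gives
$$
|G(t_2)-G(t_1)|\le K\int_{t_1}^{t_2}F(t)\,dt .
$$
Since $F\le2\|T_0\|$, the function $G$ is Lipschitz, and $|\frac{d}{dt}G|\le KF$ almost everywhere.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:unique}.} Since $\|V_{\gamma_t}\|=\ell=\|T_{\gamma_0}\|$, Lemma
\ref{lem:weakform} shows that $(T_{\gamma_t})_{t\in I}$ is a weak flow. Let $(T_t)_{t\in I}$ be any weak flow
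with the same initial datum. Fix $t\in I$ and a compact interval $J\subset I$ containing $0$ and $t$. We have
$G(0)=\ell-\ell=0$, so $G(t)=F(t)=0$ by Theorem \ref{thm:stability} and Gronwall's inequality.

The function $1-X\cdot\xi$ vanishes only where $d=0$ and $\xi=\gamma'$. Hence $V_t$ is the image under
$(\gamma_t,\gamma_t')$ of a finite measure $\mu$ on $\T^1$. Because $\gamma_t$ is an embedding, every smooth
function $\varphi$ on $\T^1$ is of the form $\psi\circ\gamma_t$ with $\psi\in\mathcal D(\R^3)$, and therefore
$\int\varphi'\,d\mu=T_t(\nabla\psi)=0$. Thus $\mu=a\,ds$ for some constant $a$. Finally $0=G(t)=\ell-a\ell$, so
that $a=1$, $V_t=V_{\gamma_t}$ and $T_t=T_{\gamma_t}$.\qed

\begin{rem}
The only property of the currents $T_{V_t}$ used in this section is that they have no boundary. As in
\cite{JS}, Theorems \ref{thm:unique} and \ref{thm:stability} therefore hold without the integrality assumption.
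\end{rem}

\section{Additional remarks}\label{sect:5}

\subsection{The meaning of the identity}

The flow of $W$ moves points by $\dot x=W$ and tangent vectors by $\dot\xi=\partial_\xi W$. The first two
terms on the right-hand side of \eqref{eq:identity} add up to minus the derivative along this motion of
$$
\tfrac12|\xi-X|^2+\tfrac12(1-|X|^2),
$$
a quantity which equals $1-X\cdot\xi$ when $|\xi|=1$. For $X=X_{\gamma,r}$, it is comparable near the set of
pairs $(\gamma,\gamma')$ to the squared distance from that set, and Step 2 says that the motion carries this
set along with it. Inequality \eqref{eq:core} is therefore the usual bound on the growth of the distance to an
invariant set of an ordinary differential equation.

\subsection{A numerical value for the constant}

Jerrard and Smets state \eqref{eq:core} with the constant $54r^{-2}+14\Sigma$. To show that nothing is lost
in this respect, we check that writing out the polynomials of Step 3 gives
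$$
K=25r^{-2}+9\Sigma .
$$
Let $r=1$, $d<1$ and $q=1-d^2$, so that $f=q^3$, $f'=-3q^2$ and $f''=6q$. Set $B=\gamma'\times\gamma''$,
$B'=\gamma'\times\gamma'''$ and $Z=2\lambda f'\,y\times\gamma''+\lambda^3f\,(y\cdot\gamma''')B$. From
\eqref{eq:first} and \eqref{eq:W} we get, for $v\in\R^3$,
\begin{align*}
D_tf&=2f'(\lambda f-1)\,y\cdot B,\\
\partial_vW&=(y\cdot v)(4f''y\times\gamma'+2\lambda f'B)+2f'v\times\gamma'\\
&\qquad+\lambda^2f\,(v\cdot\gamma'')B+(v\cdot\gamma')(\lambda^2fB'+Z),\\
R&=(D_tf)\gamma'+f(1-\lambda^2f)B'+\lambda f\,(y\cdot B')\gamma''-fZ .
\end{align*}
We have $|B|\le\frac12$, $|B'|\le\Sigma$, $qd\le0.4$, $qd^2\le\frac14$ and
$\lambda q\le(1-d^2)/(1-d/2)\le1.1$. Moreover $|\lambda-1|\le\lambda d/2$ and
$1-f\le\min(1,3d^2)\le\sqrt3\,d$, whence $|\lambda f-1|\le2.3\,d$ and $|\lambda^2f-1|\le3d$. It follows that
\begin{gather*}
|D_tf|\le7qd^2,\qquad |Z|\le(3.3\,q+0.7\,\Sigma)\,d,\\
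|R|\le(7+5\Sigma)\,d,\qquad |\eta\cdot\partial_\eta W|\le(9+2\Sigma)|\eta|^2 .
\end{gather*}
The first term on the right-hand side of \eqref{eq:three} is $fD_tf$. That right-hand side is thus at most
$\frac12(25+9\Sigma)(d^2+|\eta|^2)$ in absolute value, and \eqref{eq:coercive} gives the announced constant.

\end{document}
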